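# Parametric Feedback Cooling of a Levitated Nanoparticle to the Cold-Damping Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, under weak measurement, a Kalman filter acting only on the trap stiffness can cool a levitated nanoparticle as far as optimal force feedback. Let $\eta$ be the detection efficiency and $\kappa$ the dimensionless measurement rate. For any fixed modulation depth, the mean phonon number at a prescribed time can be brought within $O(\kappa\ln^2\kappa)$ of the quantum limit $(\eta^{-1/2}-1)/2$, without post-selection. In continuous operation the ground-state population approaches its limit $2\sqrt\eta/(1+\sqrt\eta)$. The smallest shortfall over all parametric protocols scales as $\sqrt{\kappa\ln(1/\kappa)}$, and we determine its leading constant.

***Introduction.—*** Feedback cooling needs a real-time estimate of the state and an actuator that can use it. For an optically levitated nanoparticle the simplest actuator is the power of the trapping laser, which requires neither a charge nor a second beam [1,2]. Setter *et al.* [3] drove this actuator with a real-time Kalman filter and reached 162 mK, about $9\times10^4$ phonons. They suggested that a more complete filter and controller could reach the ground state.

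The estimation step is now well understood. A Kalman filter tracking the position with efficiency $\eta$ leaves an uncertainty equivalent to $n_*=(\eta^{-1/2}-1)/2$ phonons. Feedback by a linear force, or cold damping, approaches this value under weak measurement [4]. It has reached 0.56 and 0.65 phonons in experiments [5,6].

The control step is harder for parametric feedback, because a change of stiffness squeezes the state and cannot displace it. Simulations by Zhong, Li and Robicheaux [7] needed $\eta>0.4$ to go below one phonon, compared with about $0.1$ for force feedback. Optimal-control, phase-locked and phase-adaptive laws have also been studied [8–10]. The closest work is that of Manikandan and Qvarfort [11], who alternate ideal heterodyne measurements with optimally timed squeezing and obtain 0.83 phonons at the end of each cycle. To our knowledge, no parametric protocol has been shown to reach $n_*$.

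In this letter we construct one, and we find the optimal long-run ground-state population. We use squeezing by frequency jumps [12,13], its reversal [14], and the stronger measurement that parametric amplification provides [15]. The idea of steering a state by making the measurement noise small near the target is due to Jacobs [16]. Here the detector is fixed, and the stiffness alone shapes the noise. All results are analytical, and no rotating-wave approximation is made.

***The model.—*** We use the stochastic master equation of Ref. [3], with friction neglected as in the filter used there, and allow an arbitrary feedback law:

$$
d\rho_c=-\frac i\hbar\Big[\frac{\hat p^2}{2m}+\frac{m\omega^2}{2}(1+\beta u)\hat z^2,\rho_c\Big]dt+2k\,\mathcal D[\hat z]\rho_c\,dt+\sqrt{2\eta k}\,\mathcal H[\hat z]\rho_c\,dW. \tag{1}
$$

Here $\mathcal D$ and $\mathcal H$ are the usual dissipation and measurement superoperators, $W$ is the innovation process, and $0<\beta<1$ is the modulation depth. A *protocol* is any causal function $u(t)\in[-1,1]$ of the measurement record. Momentum diffusion from gas can be included in $k$, with $\eta$ the total efficiency. Appendix A7 treats a recoil rate that follows the laser power.

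Put $\nu=\eta^{-1/2}$. We measure time in units of $1/\omega$, position in units of $\sqrt{\nu\hbar/2m\omega}$ and momentum in units of $\sqrt{\nu\hbar m\omega/2}$. The conditional state is Gaussian. Its mean $x=(z,p)^\top$ and covariance $V$, with entries $V_z,V_p,V_{zp}$, obey the Kalman–Bucy equations [4]

$$
dx=Ax\,dt+\sqrt\kappa\,Ve\,dW,\qquad
\dot V=AV+VA^\top+\kappa\,(ff^\top-Vee^\top V), \tag{2}
$$

where

$$
A=\begin{pmatrix}0&1\\-1-\beta u&0\end{pmatrix},\qquad e=\binom10,\qquad f=\binom01,\qquad \kappa=\frac{4\sqrt\eta\,\Gamma_h}{\omega},
$$

and $\Gamma_h=\hbar k/m\omega$ is the phonon heating rate. We write $\Lambda=\ln(1/\kappa)$.

We assume that the filter has converged in the static trap before feedback starts. Then $\det V=1$ and $V=I+O(\kappa)$ (appendix A2). The initial mean is arbitrary, with finite second moment. Equation (2) gives $\frac{d}{dt}\det V=\kappa V_z(1-\det V)$, so $\det V=1$ at all times.

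The mean phonon number and the conditional ground-state population are

$$
n=\frac\nu4\,\mathbb E\big(\operatorname{tr}V+|x|^2\big)-\frac12,\qquad
P_0=\frac{2\exp[-\frac\nu2x^\top(\nu V+I)^{-1}x]}{\sqrt{\det(\nu V+I)}}. \tag{3}
$$

Since $\operatorname{tr}V\ge2$,

$$
n\ge n_*=\frac{\nu-1}{2},\qquad P_0\le P_*=\frac{2}{\nu+1}=\frac{2\sqrt\eta}{1+\sqrt\eta}. \tag{4}
$$

A feedback force does not enter the equation for $V$, so these limits also hold for cold damping. We call $\epsilon=1-P_0/P_*$ the *loss*.

Two variables organise the problem:

$$
s=\|V\|\ge1,\qquad q=x^\top V^{-1}x. \tag{5}
$$

Equality in Eq. (4) requires $s=1$ and $q=0$. The modulation can change $s$, but $q$ is invariant under every linear symplectic map. Only the measurement can reduce it.

***Feedback Methods.—*** Without measurement, the fastest rate $\gamma$ at which the modulation can amplify the motion is the unique root of

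$$
\int_0^\pi\max_{u=\pm1}\frac{\beta u\sin\phi\cos\phi-\gamma}{1+\beta u\cos^2\phi}\,d\phi=0. \tag{6}
$$

For shallow modulation, $\gamma=\beta/\pi+O(\beta^2)$. This rate is attained by a square wave of some period $t_0$. Its one-period propagator is $-S\Delta S^{-1}$, where $\Delta=\operatorname{diag}(\mu,1/\mu)$, $\mu=e^{\gamma t_0}$ and $\det S=1$. Also, any bounded matrix of determinant one can be applied as a propagator in bounded time. Both facts are derived in appendix A1.

The basic operation is a *stroke*. From the current estimate, choose a rotation $\mathcal R$ so that $y=\mathcal RV^{-1/2}x$ equals $(\sqrt q,0)^\top$ for a *parallel* stroke, or $(0,\sqrt q)^\top$ for a *transverse* stroke. For integers $j\ge0$ and $h\ge1$:

1. Apply the propagator $S\mathcal RV^{-1/2}$.
2. Run the square wave for $j$ periods.
3. Hold $u=0$ for $h$ intervals of length $\pi$.
4. Apply $SJS^{-1}$, where $J$ is a quarter turn.
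5. Run the square wave for $j$ more periods, which undoes the amplification.

A stroke measures the first component of $y$ almost without disturbing it, with a strength $\tau$ of order $h\kappa\mu^{2j}$. Up to errors bounded in appendix A2, it changes $q$ to

$$
q^\circ=(1+\tau)\Big[y_1+B\Big(\frac{\tau}{1+\tau}\Big)\Big]^2+\frac{y_2^2}{1+\tau}, \tag{7}
$$

where $B$ is a standard Brownian motion that the controller observes.

*Recovery* repeats strokes with $h=1$ until $q$ falls below a target. When $q\le4$ it uses parallel strokes with $\tau$ proportional to $q$. The estimate then performs a multiplicative random walk, which typically collapses to zero. When $q>4$ it uses transverse strokes with $\tau$ of order one, and back-action contracts $q$. Finally, *settling* applies the propagator $V^{-1/2}$, which restores $V=I+O(\kappa)$.

***Results.—*** Constants $C$ depend only on $\beta$ and $\eta$ and may change between occurrences. All limits are taken as $\kappa\to0$ at fixed $\beta$ and $\eta$. The first result concerns the temperature at a time chosen in advance.

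**Theorem 1.** *For all sufficiently small $\kappa$ and any initial phonon number $n_0$, there is a protocol which, at the fixed time $T=C\Lambda\ln[(2+n_0)/\kappa]$, achieves*

$$
n(T)\le n_*+C\kappa T. \tag{8}
$$

The average includes every run. If $n_0$ is bounded by a power of $1/\kappa$, the excess is $O(\kappa\Lambda^2)$. The protocol can be repeated, and then delivers this occupation at the end of every cycle. For $\eta=1$ the occupation tends to zero, compared with 0.83 in Ref. [11]. It falls below one phonon for every $\eta>1/9$, which is also the threshold for cold damping.

The second result concerns continuous operation, in which the particle may be needed at any time. Let $\bar\epsilon=\limsup_{T\to\infty}T^{-1}\int_0^T\mathbb E\,\epsilon\,dt$.

**Theorem 2.** *The infimum of the long-run loss over all protocols is*

$$
\inf_u\bar\epsilon=\big(1+o(1)\big)\sqrt{\frac{\kappa\ln(1/\kappa)}{4(1+\sqrt\eta)\,\gamma}}. \tag{9}
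$$

To describe a protocol that attains Eq. (9), define

$$
c=\frac1{2(1+\sqrt\eta)},\qquad D=\frac{\Lambda}{2\gamma},\qquad \delta=2\sqrt{\frac{\kappa D}{c}},\qquad \lambda=\sqrt{c\kappa D}. \tag{10}
$$

The controller leaves the trap unmodulated until $q$ reaches $\delta$. It then performs a *reset*: a parallel stroke that is held until the estimate crosses zero, followed by recovery if needed and by settling.

Quiet phases last about $\delta/\kappa$ and have mean loss $c\delta/4$. A reset lasts about $D$. The total loss is therefore

$$
\frac{c\delta}{4}+\frac{\kappa D}{\delta}=\lambda,
$$

which is the leading term of Eq. (9). This balance is familiar from impulse control of Brownian motion [17]. Appendix A5 makes it rigorous, and appendix A6 proves that no protocol does better.

The quiet phases occupy a fraction $1-O(\lambda)$ of the time, and the controller knows when they occur. Throughout them the conditional phonon number is at most $n_*+O(\lambda)$. For $\eta=1$, the time-averaged state therefore has ground-state fidelity tending to one.

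***Discussion and Conclusions.—*** We have shown that stiffness modulation alone reaches the cold-damping limit in two senses: in phonon number at a prescribed time, and in long-run ground-state population. The first is the relevant measure when a particle is to be released for interferometry. For the second we have found the optimal rate of approach and its constant.

We do not claim that the *time-averaged* phonon number, which is the quantity simulated in Ref. [7], approaches $n_*$. Strokes temporarily store a large energy in the motion. The theorems are asymptotic, and we have not optimised the constants in Theorem 1 or estimated how small $\kappa$ must be. The model also assumes a harmonic trap and a controller without latency. The largest strokes amplify the motion by a factor of order $\kappa^{-1/2}$, so the effects of anharmonicity and timing errors are the next questions for an implementation.

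---

# Appendix

Sections A1–A3 analyse the strokes and prove Theorem 1. Sections A4–A6 prove Theorem 2, and A7 extends both results to power-dependent recoil. We write $a\asymp b$ when $a/b$ lies between two positive constants. Estimates for an operation are conditional on the state at its start.

## A1: The available propagators

We construct an extremal norm in the sense of Ref. [18]. For $\dot x=Ax$, put $x=r(\cos\phi,-\sin\phi)^\top$. Then

$$
\frac{\dot r}{r}=\beta u\sin\phi\cos\phi,\qquad \dot\phi=1+\beta u\cos^2\phi>0 .
$$

Let $G(\phi)$ be the integrand of Eq. (6). Its integral is positive at $\gamma=0$ and decreases strictly to $-\infty$ as $\gamma$ grows. The root is therefore unique and positive. At the root, $\psi(\phi)=\int_0^\phi G$ is $\pi$-periodic.

The fraction in Eq. (6) is monotone in $u$, so $G$ is also its maximum over $[-1,1]$. Hence

$$
\frac{d}{dt}\big[\ln r-\psi(\phi)\big]\le\gamma, \tag{11}
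$$

with equality for $u=\operatorname{sgn}[\cos\phi\,(\sin\phi+\gamma\cos\phi)]$. Every propagator $\Phi$ over a time $t$ has determinant one and thus satisfies

$$
\|\Phi^{-1}\|=\|\Phi\|\le Ce^{\gamma t}. \tag{12}
$$

Following the maximising control from $\phi=0$ to $\phi=\pi$ defines the square wave and its period $t_0$. Its propagator maps $e$ to $-\mu e$. The other eigenvalue is $-1/\mu$, which gives the form $-S\Delta S^{-1}$.

Setting $u=0$ produces any rotation in time less than $2\pi$. With $u=1$, the norm of the propagator passes continuously from $1$ to $\sqrt{1+\beta}$ within a quarter period. By the singular value decomposition, two rotations and one such interval produce any determinant-one matrix of norm at most $\sqrt{1+\beta}$. Products of these produce any bounded determinant-one matrix in bounded time.

## A2: The effect of a stroke

We only use strokes that have $\tau\le1$, last a time $O(\Lambda)$, and start with $s\le s_0:=3\|S\|^2$.

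Let $\dot\Phi=A\Phi$ with $\Phi(0)=V(0)^{1/2}\mathcal R^{-1}$. Write $x=\Phi\tilde x$ and $V=\Phi\tilde V\Phi^\top$, so that $\tilde x(0)=y$, $\tilde V(0)=I$ and $q=\tilde x^\top\tilde V^{-1}\tilde x$. With $a=\Phi^\top e$ and $a^\perp=\Phi^{-1}f=(-a_2,a_1)^\top$, Eq. (2) becomes

$$
d\tilde x=\sqrt\kappa\,\tilde Va\,dW,\qquad
\dot{\tilde V}=\kappa\big(a^\perp a^{\perp\top}-\tilde Vaa^\top\tilde V\big). \tag{13}
$$

After steps 1 to 4, $\Phi$ equals $S$, $S\Delta^j$, $S\Delta^j$ and $SJ\Delta^j$ respectively, up to sign. Since $\Delta J\Delta=J$, after $i$ periods of step 5 it equals $\pm SJ\Delta^{j-i}$. At every time, therefore, $\Phi$ is a bounded matrix times $\Delta^i$ for some $0\le i\le j$. It follows that

$$
|a_1|\le C\mu^i,\qquad |a_2|\le C\mu^{-i},\qquad |a_1a_2|+a_2^2\le C. \tag{14}
$$

Define $\tau(t)=\kappa\int_0^ta_1^2\,dt'$. Each interval of step 3 adds exactly $\frac\pi2\kappa\mu^{2j}|Se|^2$ to $\tau$. Summing a geometric series shows that all the other steps together add at most $C\kappa\mu^{2j}$. Thus $\tau\asymp h\kappa\mu^{2j}$, and the stroke lasts $2jt_0+\pi h+O(1)$.

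If $a_2$ is set to zero, Eq. (13) has the solution $V^\circ=\operatorname{diag}\big((1+\tau)^{-1},1+\tau\big)$. As long as $E=\tilde V-V^\circ$ has norm at most one, Eq. (14) gives

$$
\|\dot E\|\le C\kappa|a|^2\|E\|+C\kappa .
$$

Because $\kappa\int|a|^2dt\le1+C\kappa\Lambda$, Grönwall's inequality yields $\|E\|\le C\kappa\Lambda$ throughout.

The martingale $\sqrt\kappa\int a_1(1+\tau)^{-1}dW$ has quadratic variation $\tau/(1+\tau)$. It is therefore $B(\tau/(1+\tau))$ for a standard Brownian motion $B$. The remainder is

$$
\tilde x-y-Be=\sqrt\kappa\int\big[Ea+(1+\tau)a_2f\big]dW,
$$

and its mean square is at most $C\kappa\Lambda$ by the Itô isometry. The final value $q'$ consequently obeys

$$
\sqrt{q'}\le(1+C\kappa\Lambda)\sqrt{q^\circ}+\zeta,\qquad \mathbb E\zeta^2\le C\kappa\Lambda, \tag{15}
$$

with $\zeta\ge0$ and $q^\circ$ given by Eq. (7). These estimates also hold if $h$ is chosen causally during the stroke. The final covariance is $SJ\tilde VJ^\top S^\top$, whose norm is at most $s_0$ for small $\kappa$. Strokes can thus be concatenated.

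During settling, $\Phi$ passes from $V(0)^{1/2}$ to $I$ in bounded time, and $a$ is bounded. Equation (13) then gives

$$
V=I+O(\kappa),\qquad \sqrt{q'}\le(1+C\kappa)\sqrt q+\zeta,\qquad \mathbb E\zeta^2\le C\kappa. \tag{16}
$$

Finally, consider $u=0$. The variable $Z=(V_{zp}+i)/V_z$ satisfies $\dot Z=Z_\infty^2-Z^2$, where

$$
Z_\infty=i\sqrt{1-i\kappa}=i+\kappa/2+O(\kappa^2).
$$

The ratio $(Z-Z_\infty)/(Z+Z_\infty)$ is proportional to $e^{-2Z_\infty t}$, so its modulus decreases. Hence the converged covariance is $I+O(\kappa)$, and a covariance that starts as $I+O(\kappa)$ remains so, uniformly in time.

## A3: Recovery and the proof of Theorem 1

Let $\xi$ be a standard normal variable. Since $\mathbb E|1+\sigma\xi|^{1/2}=1-\sigma^2/8+o(\sigma^2)$, we can fix $\theta\le1/4$ such that this expectation is less than one whenever $0<\sigma^2\le\theta$.

Recovery uses $h=1$, so $\tau$ is known at the start of each stroke. Increasing $j$ by one changes the scale $\kappa\mu^{2j}$ by a fixed factor. For $q\ge\kappa\Lambda$ and small $\kappa$, we can therefore choose $j$ as follows, with a constant $c'>0$.

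- For $q\le4$, use a parallel stroke with $\sigma^2=\tau/q\in[c'\theta,\theta]$. Then $q^\circ=q(\sqrt{1+\tau}+\sigma\xi)^2$.
- For $q>4$, use a transverse stroke with $\tau\in[c',1]$. Then $q^\circ=\tau\xi^2+q/(1+\tau)$.

**Lemma 1.** *There are positive constants $q_1,\alpha,M$ and $b<1$ such that*

$$
U(q)=\min\{(q/q_1)^{1/4},1\}+\alpha q
$$

*satisfies $\mathbb E\,U(q')\le b\,U(q)$ whenever $q\ge M\kappa\Lambda$ and $\kappa$ is small.*

*Proof.* We first treat $q^\circ$. For $q\le4$ we have $\mathbb Eq^\circ=q(1+\tau+\sigma^2)\le3q$.

(i) By the choice of $\theta$ and compactness of the range of $\sigma$, there are $q_1<4$ and $b_1<1$ such that $\mathbb E(q^\circ)^{1/4}\le b_1q^{1/4}$ for $q\le q_1$. In this range $q\le4(q/q_1)^{1/4}$, so

$$
\mathbb EU(q^\circ)\le(b_1+12\alpha)\,U(q).
$$

(ii) For $q_1\le q\le4$, the event $q^\circ\le q_1/16$ has probability at least some $p_1>0$. Since $U(q)\ge1$,

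$$
\mathbb EU(q^\circ)\le(1-p_1/2+12\alpha)\,U(q).
$$

(iii) For $q>4$, we have $\mathbb Eq^\circ\le q-\tau(q/2-1)\le b_2q$, with $b_2=1-c'/4$. Hence

$$
\mathbb EU(q^\circ)\le1+\alpha b_2q\le\frac{1+4\alpha b_2}{1+4\alpha}\,U(q).
$$

For small $\alpha$, all three factors are less than one.

Now use Eq. (15), with $\kappa\Lambda\le q/M$. Subadditivity of the square root bounds the additional contribution to the first term of $U$ by $C(\kappa\Lambda)^{1/4}\le CM^{-1/4}U(q)$. Minkowski's inequality gives

$$
\mathbb Eq'\le\mathbb Eq^\circ+C(M^{-1/2}+\kappa\Lambda)\,q .
$$

Taking $M$ large and then $\kappa$ small preserves the strict contraction. ∎

Let $q_{(i)}$ be the value after $i$ strokes, and let $N$ be the number of strokes needed to reach $q\le q_*$, for a target $q_*\ge M\kappa\Lambda$. Iterating Lemma 1 gives

$$
\mathbb E\big[U(q_{(i)});\,N>i\big]\le b^i\,U(q_{(0)}). \tag{17}
$$

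The function $U$ is increasing and $U(q)/q$ is nonincreasing. Thus, for $q_{(0)}>q_*$, we have $\Pr(N>i)\le b^iq_{(0)}/q_*$. Summing over $i$,

$$
\mathbb EN\le C\big[1+\ln(q_{(0)}/q_*)\big]. \tag{18}
$$

*Proof of Theorem 1.* Run recovery with $q_*=M\kappa\Lambda$, stopping after at most

$$
i=\left\lceil\frac{\ln[(2+n_0)/\kappa]}{\ln(1/b)}\right\rceil
$$

strokes. Initially $\mathbb EU(q)\le C(2+n_0)$. Since $q\le U(q)/\alpha$, Eq. (17) shows that recovery ends with $\mathbb Eq\le q_*+C\kappa$.

Next, settle. By Eq. (16), $\mathbb E(\operatorname{tr}V+|x|^2)\le2+C\kappa\Lambda$. The elapsed time is at most $C\Lambda i$ on every run, and this fixes $T$.

Set $u=0$ for the remaining time. By Eq. (2), $\operatorname{tr}V+|x|^2$ then has drift exactly $\kappa$. Equation (3) gives $n(T)\le n_*+C\kappa\Lambda+\nu\kappa T/4$, which proves Eq. (8). ∎

## A4: Two estimates for continuous operation

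From now on $\delta$ is given by Eq. (10), and $X=q/\delta$. Note that $\kappa/\delta\le\delta$ for small $\kappa$, that $c\delta=2\lambda$, and that $\kappa D/\delta=\lambda/2$.

**The loss.** Equation (3) gives

$$
\epsilon=1-[1-\epsilon_0(s)]\,e^{-\frac\nu2x^\top(\nu V+I)^{-1}x},\qquad
\epsilon_0(s)=1-\Big[1+\frac{\nu(s-1)^2}{(\nu+1)^2s}\Big]^{-1/2}.
$$

Since $V/s\le I\le sV$, the magnitude of the exponent lies between $cq/s$ and $cqs$. Therefore

$$
\epsilon_0(s)\le\epsilon\le cqs+C(s-1)^2. \tag{19}
$$

For a finer lower bound, put $v=1-\exp[-c\delta\min(X,2)/s]$, which is at most $1/2$ for small $\kappa$. Then $\epsilon\ge\epsilon_0+(1-\epsilon_0)v\ge\epsilon_0/2+v$. Expanding $v$ gives

$$
\epsilon\ge\tfrac12\epsilon_0(s)+2\lambda\min(X,2)-C\lambda(s-1+\delta). \tag{20}
$$

**Averaging.** Define

$$
Y_1=\frac{z}{\sqrt{\delta V_z}},\qquad Y_2=\frac{V_zp-V_{zp}z}{\sqrt{\delta V_z}},
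$$

so that $X=Y_1^2+Y_2^2$. Using $\det V=1$, Eq. (2) becomes

$$
\begin{aligned}
dY_1&=\Big(\frac{Y_2}{V_z}+\frac{\kappa V_z}{2}Y_1\Big)dt+\sqrt{\frac{\kappa V_z}{\delta}}\,dW,\\
dY_2&=-\Big(\frac{Y_1}{V_z}+\frac{\kappa V_z}{2}Y_2\Big)dt .
\end{aligned} \tag{21}
$$

The control does not appear explicitly. We remove the fast rotation with a perturbed test function [19], and write $\mathcal L$ for the Itô drift.

**Lemma 2.** *Let $g$ be smooth on $[0,\infty)$ and constant for large $X$, and put $F=g(X)+(\kappa/\delta)\,g''(X)Y_1Y_2$. Then $F=g+O(\kappa/\delta)$ and, under every protocol,*

$$
\mathcal LF=\frac\kappa\delta\big[(Xg')'+O(s-1+\delta)\big], \tag{22}
$$

*with constants depending only on $g$.*

*Proof.* The derivatives of $g$ have bounded support. Equation (21) therefore gives

$$
\mathcal Lg=\frac\kappa\delta\big[V_z(g'+2Y_1^2g'')+O(s\delta)\big].
$$

The second term of $F$ has drift

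$$
\frac\kappa\delta\big[V_z^{-1}g''\,(Y_2^2-Y_1^2)+O(\kappa s/\delta)\big].
$$

Add these expressions and use $|V_z^{\pm1}-1|\le s-1$ and $\kappa/\delta\le\delta$. ∎

We apply Itô's formula to $F$ only between stopping times during which $s$ is bounded. The stochastic integrals then have bounded integrands and zero mean.

## A5: A protocol attaining Eq. (9)

Put $w=\Lambda^{1/4}$ and $q_*=\delta/\sqrt w$. Begin with recovery to $q_*$ and settling. Quiet phases and resets then alternate.

**The reset.** A reset begins at $q=\delta$ with a parallel stroke for which $\kappa\mu^{2j}\asymp\delta/w$. End step 3 after the first interval by which $\sqrt\delta+B$ has hit zero, or after $\lceil w^2\rceil$ intervals, whichever comes first. Then $\tau\le C\delta w<1$, and the stroke lasts

$$
\gamma^{-1}\ln\frac{\delta}{w\kappa}+O(w^2)=D\,(1+o(1)).
$$

If there is no hit by the end of step 3, then $B$ has avoided $-\sqrt\delta$ for a time of order $\delta w$. By the reflection principle this has probability at most $Cw^{-1/2}$.

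After a hit, the remaining increase of $\tau$ is at most $C\delta/w$. Thus $\mathbb E[q^\circ;\text{hit}]\le C\delta/w$. In all cases $\mathbb Eq^\circ\le C\delta w$. Equation (15), Markov's inequality and $\kappa\Lambda=o(\delta/w)$ now give

$$
\Pr(q'>q_*)\le Cw^{-1/2},\qquad \mathbb E\,q'/q_*\le Cw^{3/2}.
$$

If $q'>q_*$, run recovery to $q_*$. Apply Eq. (18), the Cauchy–Schwarz inequality, and Jensen's inequality for the concave function $t\mapsto\ln^2(3+t)$. The expected number of recovery strokes is at most $Cw^{-1/4}\ln w=o(1)$.

Then settle. If this leaves $q>2q_*$, repeat recovery and settling, and do the same at start-up. On that event Eq. (16) gives $q\le C\zeta^2$, so

$$
\mathbb E[q/q_*;\,q>2q_*]\le C\kappa/q_*=o(1).
$$

The repetitions therefore add $o(1)$ strokes in expectation. Each stroke lasts $O(D)$, so a complete reset has expected duration at most $D(1+o(1))$. It ends with $X\le2/\sqrt w=o(1)$ and $V=I+O(\kappa)$.

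**The quiet phases.** Here $u=0$ until $X=1$, and $s=1+O(\kappa)$ by A2. Let $N_T$ count the quiet phases begun before time $T$.

Apply Lemma 2 with $g=X$ on $[0,1]$. The drift of $F$ is $(\kappa/\delta)(1+o(1))$, and every completed quiet phase increases $F$ by $1-o(1)$. Summing over the quiet parts of $[0,T]$ gives

$$
\limsup_{T\to\infty}\frac{\mathbb EN_T}{T}\le\frac\kappa\delta\,(1+o(1)). \tag{23}
$$

Next take $g=X^2/4$ on $[0,1]$, for which $(Xg')'=X$. Each quiet phase increases $F$ by at most $1/4+o(1)$. Together with Eq. (23), this gives

$$
\limsup_{T\to\infty}\frac1T\,\mathbb E\int_{\text{quiet}}X\,dt\le\frac14+o(1).
$$

By Eq. (19), the quiet phases contribute at most $(c\delta/4)(1+o(1))$ to $\bar\epsilon$. By Eq. (23), resets occupy a fraction at most $(\kappa D/\delta)(1+o(1))$ of the time, and during them $\epsilon\le1$. The start-up has finite expected duration and does not contribute. Hence $\bar\epsilon\le\lambda(1+o(1))$. ∎

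## A6: No protocol does better

Fix $0<\vartheta<1/10$. In this section constants may also depend on $\vartheta$, and all estimates are uniform over protocols.

**The test function.** Choose a smooth $g$ with $-2\le g''\le0$, with $g''=-2$ on $[0,1]$, and with $g'=0$ on $[1+\vartheta,\infty)$. Then

$$
2\max(1-X,0)\le g'\le2\max(1+\vartheta-X,0).
$$

It follows that $\max g-\min g\le(1+\vartheta)^2$ and that

$$
(Xg')'+4\min(X,2)\ge2\qquad\text{for all }X\ge0 .
$$

Combining this with Eqs. (20) and (22),

$$
\epsilon+D\,\mathcal LF\ge\lambda+\tfrac12\epsilon_0(s)-C\lambda(s-1+\delta). \tag{24}
$$

Choose $K>2$ so that $\epsilon_0(s)\ge1-\vartheta$ for $s\ge K$. On $[1,K]$, $\epsilon_0(s)$ is at least a positive constant times $(s-1)^2$. Completing the square in Eq. (24) gives

$$
\epsilon+D\,\mathcal LF\ge\lambda(1-o(1))\qquad(s\le K). \tag{25}
$$

Equation (22) also gives $|D\,\mathcal LF|\le C\lambda s$. With this constant, set $s_1=\vartheta/(C\lambda)$. Then

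$$
\epsilon+D\,\mathcal LF\ge1-2\vartheta\qquad(K\le s\le s_1). \tag{26}
$$

**A speed limit.** The Cauchy–Schwarz inequality and $\det V=1$ give the matrix inequalities $Vee^\top V\le V_zV$ and $ff^\top\le V_zV$. In the frame of the noiseless propagator they imply

$$
-\kappa V_z\tilde V\le\dot{\tilde V}\le\kappa V_z\tilde V .
$$

Together with Eq. (12), on any interval where $s\le s_1$,

$$
|\ln s(t)-\ln s(t')|\le(2\gamma+\kappa s_1)\,|t-t'|+C. \tag{27}
$$

Now $\kappa s_1=o(1)$ and $\ln s_1=\frac12\Lambda(1+o(1))$. Any passage between $K$ and $s_1$, in either direction, therefore takes at least $\frac12D(1-o(1))$.

**Counting bursts.** Say that a *burst* starts when $s$ reaches $s_1$, and ends when $s$ next equals $K$. Let $N_T$ now count the bursts completed by time $T$. Each has an ascent before it and a descent within it. These intervals are disjoint, and $s\ge K$ on them. Consequently the accumulated loss $L_T=\mathbb E\int_0^T\epsilon\,dt$ satisfies

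$$
L_T\ge(1-\vartheta-o(1))\,D\,\mathbb EN_T\ge\tfrac12D\,\mathbb EN_T. \tag{28}
$$

Consider the integrand that equals $\epsilon$ during bursts and $\epsilon+D\,\mathcal LF$ outside them. By Eqs. (25) and (26) it is always at least $\lambda(1-o(1))$. It is at least $1-2\vartheta$ on every ascent and descent. Hence

$$
L_T+D\,\mathbb E\!\int_{\text{outside}}\!\mathcal LF\,dt\ \ge\ \lambda(1-o(1))\,T+(1-2\vartheta-o(1))\,D\,\mathbb EN_T .
$$

There are at most $N_T+1$ intervals outside bursts. On each of them $F$ increases by at most $(1+\vartheta)^2+o(1)$. Itô's formula thus gives

$$
\mathbb E\!\int_{\text{outside}}\!\mathcal LF\,dt\le\big[(1+\vartheta)^2+o(1)\big](\mathbb EN_T+1).
$$

Subtracting, and using Eq. (28),

$$
(1+10\vartheta+o(1))\,L_T\ge\lambda(1-o(1))\,T-CD .
$$

Divide by $\lambda T$. Let $T\to\infty$, then $\kappa\to0$, and finally $\vartheta\to0$. This gives $\inf_u\bar\epsilon\ge\lambda(1-o(1))$ and, with A5, proves Theorem 2. ∎

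## A7: Recoil that follows the laser power

In a recoil-limited optical trap, $\kappa$ in Eq. (2) is replaced by $\kappa(1+\beta u)$. Both theorems hold unchanged.

The determinant of $V$ remains one. In A2 we define $\tau=\kappa\int(1+\beta u)a_1^2\,dt$, and the estimates change only by constants. The quiet phases have $u=0$, so A3 and A5 are unaffected. In Eq. (27), $\kappa s_1$ becomes $2\kappa s_1$.

It remains to recover Eq. (22) for $s\le s_1$, as needed in A6. Put $Q(Y)=g'+2Y_1^2g''$. The leading term of $\mathcal Lg$ is now $(\kappa/\delta)(1+\beta u)V_zQ$. Add $(\kappa/\delta)V_{zp}Q$ to $F$, and use

$$
\dot V_{zp}=V_p-(1+\beta u)V_z-\kappa(1+\beta u)V_zV_{zp}.
$$

The added term replaces $(1+\beta u)V_zQ$ by $V_pQ$, and $|V_p-1|\le s-1$.

Its remaining drift is $(\kappa/\delta)\,O(s-1)$. This follows because $|V_{zp}|$ and $|V_{zp}|/V_z$ are both at most $s-1$, while $\kappa s/\delta\le\kappa s_1/\delta=O(1/D)$. The added term itself is $O(1/D)=o(1)$. Thus Eq. (22) and $F=g+o(1)$ both hold for $s\le s_1$, and the argument of A6 applies.
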